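\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{quest}{Question}

\title{On smooth and almost complex embeddings of Stein rational balls in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth embedding of the Stein rational ball $B_{p,q}$ in $\CP^2$ has a degree, equal to $3$ for symplectic embeddings. We determine exactly which balls embed with degree $1$ or $2$, finding infinitely many new ones. We prove that a disjoint union of such balls with an almost complex embedding also embeds symplectically, except possibly for one explicit family of single balls with $p$ odd. We also answer a question of Lisca and Parma on disjoint embeddings.
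\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

For coprime integers $p>q\geq1$, the singularity $\frac1{p^2}(1,pq-1)$ has a smoothing whose Milnor fibre is a Stein rational homology ball $B_{p,q}\cong B_{p,p-q}$, with boundary $L(p^2,pq-1)$ and $H^2(B_{p,q};\Z)\cong\Z/p$. All embeddings in this paper are smooth and preserve orientation. If $x^2+y^2+p^2=3xyp$, smoothing $\CP(x^2,y^2,p^2)$ gives disjoint symplectic embeddings in $\CP^2$ of the balls attached to its singular points. Evans and Smith~\cite{ES}, extending work of Hacking and Prokhorov~\cite{HP}, proved that no other collection of balls embeds symplectically. In particular, $q^2\equiv-9\bmod p$ is necessary.

The first balls embedding smoothly but not symplectically are due to Owens~\cite{Ow}. Lisca and Parma~\cite[Theorem~1]{LP} enlarged his family to the balls $B(s_{k,m})$ with $k\geq0$ and $m$ odd, where $B(s_{k,m})$ has the same boundary as the linear plumbing with weights
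\[
s_{k,m}=(2,(2^{[m-1]},m+2)^{[k+1]},2,2,(2^{[m-1]},m+2)^{[k+1]}),\qquad k\geq-1,\ m\geq1.
\]
Their horizontal decompositions~\cite{HD1,HD2} later produced three families containing all the earlier examples. In the first $q^2\equiv-9$, in the second $q^2\equiv-1\bmod p$, and in the third $p$ is a Fibonacci number. Golla and Owens~\cite{GO} embedded many triples of balls with the opposite orientation, and constructed further triples in homotopy $\CP^2$'s. Carfora~\cite{Ca} studied the obstruction of~\cite{Ow} for the lens spaces of Lisca's types (2) and (3), whereas $L(p^2,pq-1)$ has Lisca's type (1).

Let $h$ generate $H^2(\CP^2;\Z)$. We say that $j\colon B_{p,q}\to\CP^2$ has \emph{degree} $c$ if
\[
c\,j^*h=\pm c_1(B_{p,q}).
\]
Every embedding has a degree, defined modulo $p$ and up to sign. We say that $(p,q)$ has \emph{type} $c$ if there are coprime positive integers $x,y$ with
\begin{equation}\label{e:type}
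p^2=x^2+y^2+c\,pxy\qquad\text{and}\qquad qx\equiv\pm cy\bmod p.
\end{equation}
This implies $q^2\equiv-c^2\bmod p$. Our main result is a classification in the two degrees below the symplectic one.

\begin{thm}\label{t:main}
Let $c\in\{1,2\}$. Then $B_{p,q}$ embeds in $\CP^2$ with degree $c$ if and only if $(p,q)$ has type $c$. Apart from $B_{2,1}$ and $B_{5,1}$, none of these balls embeds symplectically.
\end{thm}

\begin{rmk}
The balls of type $1$ form the second family of~\cite{HD2}, which contains those of~\cite{Ow,LP}, so for $c=1$ the new statement is the converse. A ball of type $2$ lies outside all three families of~\cite{HD2} unless $p$ is a Fibonacci number. For instance, $(x,y)=(t,t+1)$ gives $B_{2t^2+2t+1,\,4t+2}$, and $B_{25,11}$ is the first new ball of this form. If $p$ is an odd prime power dividing $q^2+c^2$, every embedding has degree $c$ by Lemma~\ref{l:degree}, so Theorem~\ref{t:main} decides whether $B_{p,q}$ embeds at all.
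\end{rmk}

An embedding is \emph{almost complex} if it pulls back the complex structure of $\CP^2$ to a structure homotopic to the Stein one. Such embeddings include the symplectic ones and have degree $3$. In~\cite{AC} Lisca and Parma ask whether some ball admits such an embedding but no symplectic one, and they name $B_{10,1}$ and $B_{73,8}$ as candidates.

\begin{thm}\label{t:ac}
Suppose that $B_{p_1,q_1}\sqcup\dots\sqcup B_{p_N,q_N}$ has an almost complex embedding in $\CP^2$. Then either it has a symplectic embedding, or $N=1$, $p_1$ is odd and $(p_1,q_1)$ has type $3$.
\end{thm}

Thus the bound $N\leq3$, which Koll\'ar's conjecture~\cite{Ko} predicts for all smooth embeddings, holds for almost complex ones, and $B_{10,1}$ is ruled out. Both theorems rest on a restriction valid in every degree. A topological embedding in a homotopy $\CP^2$ exists exactly when $pq-1$ is a square modulo $p^2$~\cite[Theorem~1.1]{AC}. Smoothly, much more is needed.

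\begin{thm}\label{t:obstr}
Suppose that $B_{p_1,q_1}\sqcup\dots\sqcup B_{p_N,q_N}$ embeds in $\CP^2$, and let $(p,q)=(p_N,q_N)$ have the largest $p$. Then there are positive integers $X,Y,\om$ with
\[
Y\equiv(pq-1)X\bmod p^2,\qquad XY=\om^2,\qquad \om<p,\qquad p_1\cdots p_{N-1}\mid\om .
\]
\end{thm}

Theorem~\ref{t:ac} fails for general smooth embeddings even when $N=3$. Let $\sP_n$ and $\sQ_n$ satisfy $f_{n+1}=2f_n+f_{n-1}$, with $\sP_0=0$, $\sP_1=1$ and $\sQ_0=\sQ_1=2$.

\begin{thm}\label{t:pell}
Let $a,b\geq3$ be odd and coprime, and let $q\sP_{a+b}\equiv\pm\sQ_b\bmod\sP_a$ and $q'\sP_{a+b}\equiv\pm\sQ_a\bmod\sP_b$. Then $B_{2,1}\sqcup B_{\sP_a,q}\sqcup B_{\sP_b,q'}$ embeds in $\CP^2$. If $|a-b|>2$ it has no symplectic embedding.
\end{thm}

An example is $B_{2,1}\sqcup B_{5,1}\sqcup B_{169,27}$. Some of the balls in Theorems~\ref{t:main} and~\ref{t:pell} may also occur in the homotopy $\CP^2$'s of~\cite{GO}; our embeddings are in the standard $\CP^2$. The last result shows that the parity hypothesis of~\cite[Theorem~1]{LP} is necessary and answers~\cite[Question~1]{LP}. For two balls with $m=1$, Part (2) is~\cite[Theorem~2]{Ow}.

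\begin{thm}\label{t:family}
\begin{enumerate}
\item For $k\geq0$, the ball $B(s_{k,m})$ embeds in $\CP^2$ if and only if $m$ is odd.
\item If $B(s_{k,m})=B_{p,q}$ is embedded in $\CP^2$, its complement contains no $B_{p',q'}$ with $p'\leq p$. In particular, no two of the balls $B(s_{k,m})$ embed disjointly.
\end{enumerate}
\end{thm}

These results fall short of a classification in all degrees, and they do not bound $N$ for general smooth embeddings. The pair $(73,8)$ has type $3$, and $(17,1)$ satisfies Theorem~\ref{t:obstr} with $(X,Y)=(1,16)$. We cannot decide the following.

\begin{quest}
Does $B_{17,1}$ or $B_{73,8}$ embed in $\CP^2$?
\end{quest}

Section~\ref{s:prelim} sets up the lattice obstruction of~\cite{Ow}. In Section~\ref{s:obstr} we prove Theorem~\ref{t:obstr} by a weighted count of basis vectors, in the spirit of~\cite{Li07}. Section~\ref{s:constr} contains the constructions, which combine the Hurwitz moves of~\cite{HD1} with the cabled handles of~\cite{GO}. Section~\ref{s:main} completes the proofs of Theorems~\ref{t:main} and~\ref{t:ac}, and Section~\ref{s:family} treats Theorem~\ref{t:family}.

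\section{Linear lattices and embeddings in $\CP^2$}\label{s:prelim}

Write $p^2/(p^2-pq+1)=[s_1,\dots,s_n]$ as a Hirzebruch--Jung continued fraction. The positive definite linear plumbing $P(s)$ has oriented boundary $\del B_{p,q}$. These strings arise from $(2,2,2)$ by reversal and by the operation $(s_1,\dots,s_n)\mapsto(s_1+1,s_2,\dots,s_n,2)$, so $\sum s_a=3n-3$.

The lattice $S=H_2(P(s))$ has a basis of \emph{vertices} $v_a$ with $v_a^2=s_a$ and $v_a\cdot v_{a+1}=-1$. Let $v_a^*$ be the dual basis, and let $L_a$ and $R_a$ be the determinants of the strings $(s_1,\dots,s_{a-1})$ and $(s_{a+1},\dots,s_n)$. Then $R_1=p^2-pq+1$, $L_n=pq+1$, and
\begin{equation}\label{e:dual}
v_a^*\cdot v_b^*=\frac{L_aR_b}{p^2}\quad(a\leq b),\qquad R_a\equiv(1-pq)L_a\bmod p^2 .
\end{equation}
The group $S^*/S=H^2(\del B_{p,q})$ is generated by $v_1^*$, and $v_a^*\equiv L_av_1^*$. It contains $H^2(B_{p,q})$ as its subgroup of order $p$. Put
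\[
V=v_1+\dots+v_n,\qquad\theta=v_1^*-v_n^* .
\]
Then $V^2=n-1$, $\theta^2=1$, and $\theta\equiv-pq\,v_1^*$ has order $p$.

\begin{lemma}\label{l:canonical}
Up to conjugation, the characteristic covector $V+\theta$ induces on $\del B_{p,q}$ the Spin$^c$ structure of the Stein structure. In particular, $c_1(B_{p,q})$ restricts to $\pm[\theta]$.
\end{lemma}

\begin{proof}
The contact boundary of $B_{p,q}$ has a concave filling which is a linear plumbing of symplectic spheres $C_0,\dots,C_n$ of squares $1,1-s_1,-s_2,\dots,-s_n$~\cite[\S3]{Li08}. Replacing a neighborhood of $C_0$ by a $4$-ball gives $-P(s)$, with vertices $C_1-C_0,C_2,\dots,C_n$. By adjunction the canonical class takes on them the values $s_1,s_2-2,\dots,s_n-2$, and so does $V+\theta$.
\end{proof}

Now fix disjoint embedded balls $B_i=B_{p_i,q_i}\subset\CP^2$, $i=1,\dots,N$, with associated data $S_i,n_i,V_i,\theta_i$. We take $p_N$ largest and drop the index $N$. Put $\Pi=p_1\cdots p_N$ and $\Pi'=\Pi/p$.

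The exterior $M$ of the balls has $H_1(M)=0$ and $H_2(M)=\Z w$~\cite[Lemma~3.1]{Ow}. Hence $H_1(\del M)$ is cyclic, the $p_i$ are pairwise coprime and $w^2=\Pi^2$. We identify $h$ with $w/\Pi$. Gluing the plumbings to $M$ gives a closed positive definite $4$-manifold. By Donaldson's theorem~\cite{Do} its lattice $\Lambda$ has an orthonormal basis, whose $1+\sum n_i$ elements we call \emph{columns}; we change their signs freely. By Mayer--Vietoris, $\Lambda$ consists of the pairs of classes in $H^2(M)$ and $\bigoplus S_i^*$ which agree on $\del M$. So $w$ is primitive, $w^\perp=\bigoplus S_i$, and the class of $\la\in\Lambda$ in $\bigoplus S_i^*/S_i\cong\Z/\Pi^2$ is $\la\cdot w$ times a fixed generator. We write $\bar\la$ for the projection of $\la$ to $S^*$.

\begin{lemma}\label{l:degree}
Each $B_i$ has degree $c$ if and only if, after changing the signs of the bases of some of the $S_i$, the vector $\Theta=ch+\sum\theta_i$ lies in $\Lambda$. If the embedding is almost complex, we can arrange that $c=3$ and $\Theta+\sum V_i$ is characteristic. Whenever $\Theta\in\Lambda$, there is an integer $\alpha$ such that
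\begin{equation}\label{e:alpha}
\Pi'p^2\,\bar\la\cdot v_n^*\equiv-\alpha\,\la\cdot w\bmod p^2\quad(\la\in\Lambda),\qquad
(pq-1)\alpha^2\equiv1\bmod p^2,\qquad q\equiv c\alpha\bmod p .
\end{equation}
In particular, $c^2\equiv-q^2\bmod p$.
\end{lemma}

\begin{proof}
The first two statements follow from Lemma~\ref{l:canonical} and the description of $\Lambda$. The first congruence defines $\alpha$, since its left-hand side depends linearly on $\la\cdot w$ modulo $p^2$. If $\la\cdot w=\Pi'$, then $\bar\la\equiv-\alpha v_1^*$, and $\la^2$ differs from $((1-pq)\alpha^2+1)/p^2$ by a fraction with denominator prime to $p$. This gives the second congruence. The third is the first one for $\la=\Theta$.
\end{proof}

A column $e$ \emph{meets} $S_i$ if it is not orthogonal to it. Since $\bigoplus S_i$ contains no unit vector and $\Pi>1$, every column meets some $S_i$ and satisfies $0<|e\cdot w|<\Pi$. Call $e$ \emph{private} if it meets only one $S_i$. Then $\Pi^2/p_i^2$ divides $e\cdot w$, so $p_i>\Pi/p_i$ and $i=N$. For private columns put $\om_e=e\cdot w/\Pi'$. We have
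\begin{equation}\label{e:private}
\Pi'\mid\om_e,\qquad0<|\om_e|<p,\qquad\bar e\cdot\bar f=e\cdot f-\frac{\om_e\om_f}{p^2}.
\end{equation}

\begin{lemma}\label{l:spin}
If $N=1$ and $p$ is even, some sum $W$ of distinct vertices is characteristic in $\Lambda$ and satisfies $W^2=n+1$.
\end{lemma}

\begin{proof}
A characteristic vector pairs evenly with the primitive vector $w$, so adding an element of $2\Lambda$ moves it into $S$. Reducing modulo $2S$ gives $W$. It determines a spin structure on $M$, and the Neumann--Siebenmann invariant of the induced structure on $\del P(s)$ is $n-W^2$. Coning off $\del M$ gives a spin orbifold with $b_1=b^-=0$ and $b^+=1$, whose Dirac operator has index $\pm(n+1-W^2)/8$ by Ue's computation~\cite{Ue01,Ue05}. The orbifold $10/8$ theorem of Fukumoto and Furuta~\cite{FF} says that a nonzero index lies between $1-b^-$ and $b^+-1$. Hence the index vanishes.
\end{proof}

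\section{Proof of Theorem~\ref{t:obstr}}\label{s:obstr}

For a column $e$ let $E_i(e)=(e\cdot V_i)^2+\sum_v(e\cdot v)^2$, where $v$ runs over the vertices of $S_i$. This integer is even, and positive exactly when $e$ meets $S_i$. Since $\sum_eE_i(e)=4n_i-4$, we have
\begin{equation}\label{e:count}
\sum_e\Big(4-\sum_iE_i(e)\Big)=4N+4 .
\end{equation}
Put $\zeta_e(k)=e\cdot(v_1+\dots+v_k)$. From $(v_1+\dots+v_k)\cdot(v_{k+1}+\dots+v_l)=-1$ we get
\begin{equation}\label{e:triple}
\sum_e\zeta_e(k)\big(\zeta_e(k)-\zeta_e(l)\big)=1\qquad(0<k<l\leq n).
\end{equation}
An \emph{interval} is a private column with $\bar e=v_a^*-v_b^*$ for some $a<b$, up to sign. Then $\zeta_e$ is the indicator function of $[a,b)$, and we identify $e$ with this set.

\begin{prop}\label{p:dichotomy}
One of the following holds.
\begin{itemize}
\item[(A)] There are three pairwise disjoint intervals.
\item[(B)] $N=1$, the embedding has degree $1$, and $(p,q)$ has type $1$, with $y^2\equiv(pq-1)x^2\bmod p^2$ in~\eqref{e:type}.
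\end{itemize}
\end{prop}

\begin{proof}
Suppose that (A) fails. Then there are $0<k\leq l<n$ such that every interval contains $k$ or $l$. For each column choose the sign so that $t=\zeta_e(n)\geq0$, put $\mu=\sum_a(e\cdot v_a)^2$, and define
\[
\Phi(e)=4-\sum_iE_i(e)+2\zeta_e(k)\big(t-\zeta_e(k)\big)+2\zeta_e(l)\big(t-\zeta_e(l)\big).
\]
By~\eqref{e:count} and~\eqref{e:triple}, $\sum_e\Phi(e)=4N$. Let $\epsilon\in\{0,1\}$ be the parity of $t$, which is also that of $\mu\geq t$. Since $4z(t-z)\leq t^2-\epsilon$ for each integer $z$,
\begin{equation}\label{e:phi}
\Phi(e)\leq4-(\mu+\epsilon)-\sum_{i<N}E_i(e).
\end{equation}
Thus $\Phi\leq0$ on columns which are not private. A private column with $\Phi>0$ has $(\mu,t)=(1,1)$, $(2,2)$ or $(2,0)$. The last case is an interval, where $\Phi\leq0$ by the choice of $k$ and $l$. In the first two cases $e$ is \emph{monotone}, meaning that $e\cdot v_a\geq0$ for all $a$. Two monotone private columns have $\bar e\cdot\bar f>0$ by~\eqref{e:dual}, hence $\om_e\om_f<0$ by~\eqref{e:private}. So there are at most two of them, and $\sum\Phi\leq4$.

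It follows that $N=1$, that exactly two columns are monotone and have $\Phi=2$, and that all others have $\Phi=0$. A column which is not monotone has $\mu>t$, so every column has $t\leq2$. Each interval contains exactly one of $k,l$, counted with multiplicity. For every other column~\eqref{e:phi} is an equality. Hence $\zeta_e(k)$ and $\zeta_e(l)$ both equal $0$ if $t=0$, lie in $\{0,1\}$ if $t=1$, and both equal $1$ if $t=2$.

By~\eqref{e:triple} for $(k,n)$, the number of intervals containing $k$ is one more than the number of columns with $t=2$. In particular $k<l$. In~\eqref{e:triple} for $(k,l)$ no term is negative, and each interval containing $k$ contributes $1$. So there is one such interval, and no column has $t=2$. The identity for $(l,n)$ now gives an interval containing $l$. As $\sum_et^2=n-1$, these two intervals $e',e''$ are the only columns with $t=0$.

For $0<j<n$, the columns with $t=1$ contribute even non-negative terms to~\eqref{e:triple} for $(j,n)$. Hence exactly one of $e',e''$ contains $j$. Therefore $\bar e'+\bar e''=\theta$, and comparing squares gives $e'+e''=\theta+h$ after a choice of sign for $w$. The degree is $1$.

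The monotone columns $e,f$ have $\bar e=v_a^*$ and $\bar f=v_b^*$ with, say, $a\leq b$. Both are orthogonal to $\theta+h$, so $R_a=L_a-p\om_e$ and $L_b=R_b+p\om_f$. By~\eqref{e:dual} and~\eqref{e:private},
\[
L_a^2+\om_e^2-pL_a\om_e=p^2,\qquad R_b^2+\om_f^2+pR_b\om_f=p^2,\qquad L_aR_b=-\om_e\om_f .
\]
The third equation makes $(\om_f,R_b)$ proportional to $(L_a,-\om_e)$, and the first two force the ratio to be $\pm1$. Put $x=L_a=|\om_f|$ and $y=|\om_e|$. As $x^2+y^2\leq w^2=p^2$, the first equation reads $p^2=x^2+y^2+pxy$. The congruence in~\eqref{e:dual} gives $qx\equiv\pm y\bmod p$ and $y^2=p^2-L_aR_a\equiv(pq-1)x^2\bmod p^2$.

It remains to see that $\gcd(x,y)=1$. Let $A\colon S\to\Z^{n-1}$ be the projection to the columns other than $e,f$. The matrix $A^TA$ is tridiagonal with off-diagonal entries $-1$, so it has an $(n-1)$-minor equal to $\pm1$. By the Cauchy--Binet formula $A$ is onto. Thus $e$ and $f$ generate $\Lambda/S\cong\Z$, and $\om_e,\om_f$ are coprime.
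\end{proof}

For an interval $\bar e=v_a^*-v_b^*$ put $X_e=L_b-L_a>0$ and $Y_e=R_a-R_b>0$. If an interval $e$ lies to the left of an interval $f$, then~\eqref{e:dual} and~\eqref{e:private} give
\begin{equation}\label{e:XY}
X_eY_f=\om_e\om_f,\qquad\qquad 1-\frac{\om_e^2}{p^2}=\bar e^2=\Delta-\frac{X_eY_e}{p^2},
\end{equation}
where $\Delta=(L_bR_a-L_aR_b)/p^2$ is the determinant of $(s_{a+1},\dots,s_{b-1})$.

\begin{lemma}\label{l:middle}
In case {\rm(A)} the three numbers $\om_e$ have the same sign. The middle interval $e$ has $\bar e=v_a^*-v_{a+1}^*$ with $2\leq a\leq n-2$, and $X=X_e$, $Y=Y_e$, $\om=\om_e$ satisfy
\[
XY=\om^2,\qquad Y\equiv(pq-1)X\bmod p^2,\qquad XR_a+YL_a=p^2 .
\]
\end{lemma}

\begin{proof}
Let the intervals be $e_1,e,e_3$ from left to right. The first relation in~\eqref{e:XY} gives the signs, and also
\[
X_eY_e=\frac{(X_{e_1}Y_e)(X_eY_{e_3})}{X_{e_1}Y_{e_3}}=\om_e^2 .
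\]
The second relation then gives $\Delta=1$, so $b=a+1$. The rest follows from~\eqref{e:dual} and the formula for $\Delta$.
\end{proof}

Theorem~\ref{t:obstr} follows from Lemma~\ref{l:middle} and~\eqref{e:private} in case (A). In case (B) take $(X,Y,\om)=(x^2,y^2,xy)$.\qed

For later use, note that in case (A) the lattice $e^\perp$ is diagonal and contains
\begin{equation}\label{e:split}
\Gamma_L\oplus\Gamma_R\oplus S_1\oplus\dots\oplus S_{N-1}
\end{equation}
with finite index. Here $\Gamma_L$ is spanned by $v_1,\dots,v_{a-1},v_a-e$, and $\Gamma_R$ by $v_{a+1}+e,v_{a+2},\dots,v_n$. We rename these vectors $u_1,\dots,u_n$. The two lattices are linear, with strings $(s_1,\dots,s_a-1)$ and $(s_{a+1}-1,\dots,s_n)$ and determinants $X$ and $Y$. The quotient $H$ of $e^\perp$ by~\eqref{e:split} equals $\Lambda/(w^\perp+\Z e)$, so it is cyclic of order $\Pi'|\om|$.

\section{Construction of the embeddings}\label{s:constr}

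A \emph{mutation} of a solution of a quadratic equation replaces one variable by the other root.

\begin{lemma}\label{l:descent}
Let $c,\delta\geq1$. Every nonzero integer solution of $\delta z^2=x^2+y^2+c\delta zxy$ can be mutated into an integer solution with $xy=0$ and the same greatest common divisor. In particular, $\delta$ is a square if such a solution exists.
\end{lemma}

\begin{proof}
If $zxy>0$, then $|z|>c|xy|$ and $z\mapsto cxy-z$ decreases $|z|$. If $zxy<0$ and $|x|\geq|y|$, then $c\delta|zy|<2|x|$ and $x\mapsto-c\delta zy-x$ decreases $|x|$. Mutations preserve the greatest common divisor, and $z=0$ forces $x=y=0$.
\end{proof}

Write $\del(S^1\times D^3)=U_0\cup(T^2\times[0,1])\cup U_1$, where $U_0,U_1$ are solid tori with meridian $\la$, and choose $\mu\in H_1(T^2)$ with $\mu\cdot\la=1$. We use two kinds of $2$-handles, each attached inside a thin layer around a level torus.
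\begin{itemize}
\item For $u$ primitive and $\epsilon=\pm1$, the handle $(u,\epsilon)$ is attached along the curve $u$, with framing $-\epsilon$ relative to the torus. If $u=\pm p\mu+q\la$ and $\epsilon=1$, its union with $S^1\times D^3$ is $B_{p,q}$~\cite[Proposition~3.1]{HD1}.
\item For $u_0$ primitive, the handle $(2u_0,-1)$ is attached along the $(2,1)$-cable of $u_0$, taken with respect to the torus framing, with framing one less than that of the cabling annulus. On the boundary it performs $+\frac14$-surgery on $u_0$~\cite[\S7]{Go}. These are the mirrors of the cabled handles of~\cite{GO}.
\end{itemize}
In both cases the surgered layer is again a product. With the appropriate orientation of $T^2$, its gluing map is $\tau_u^\epsilon$, where $\tau_u(z)=z+(u\cdot z)u$. Once a handle is attached, the attaching circle in an adjacent layer can be isotoped across the surgered layer. This is a Hurwitz move, as in~\cite{HD1}, and it does not change the $4$-manifold.

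Consider three handles $(u_i,\epsilon_i)$ in consecutive layers. To remove the signs, multiply $u_i$ by $\mathrm i=\sqrt{-1}$ when $\epsilon_i=-1$, and call the resulting vectors $\tilde u_i$. Put
\[
z_i=\tilde u_i\cdot\la,\qquad y_1=\tilde u_2\cdot\tilde u_3,\qquad y_3=\tilde u_1\cdot\tilde u_2,\qquad y_2=y_1y_3-\tilde u_1\cdot\tilde u_3 .
\]
Up to reversing the orientation of a curve, the two Hurwitz moves act on $(\tilde u_1,\tilde u_2,\tilde u_3)$ by
\begin{equation}\label{e:moves}
(t_1,t_2,t_3)\mapsto(t_2,\,y_3t_2-t_1,\,t_3),\qquad(t_1,t_2,t_3)\mapsto(t_1,\,y_1t_2-t_3,\,t_2).
\end{equation}
Substituting in the definitions shows that both $z$ and $y$ change by the same formulas.

We start from one of the triples
\[
\mathcal T_c=\big((-c\la,-1),(\mu,1),(\mu,-1)\big),\quad c\in\{1,2\},\qquad\mathcal T'=\big((-2\la,-1),(\mu,1),(\mu+2\la,1)\big).
\]
The product of the gluing maps sends $\la$ to $\la$ for $\mathcal T_c$ and to $-\la$ for $\mathcal T'$. So the new boundary is $S^1\times S^2$, and we close up with a copy of $S^1\times D^3$. The first handle is attached along a $(+1)$-framed unknot in a $3$-ball, and splits off $\CP^2$. The second cancels the $1$-handle. The third is then attached along a knot in $S^3$ with surgery $S^1\times S^2$, hence along a $0$-framed unknot~\cite{Ga}. In each case the closed manifold is therefore $\CP^2$.

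\begin{prop}\label{p:exist}
If $(p,q)$ has type $c\in\{1,2\}$, then $B_{p,q}$ embeds in $\CP^2$ with degree $c$.
\end{prop}

\begin{proof}
For $\mathcal T_c$ we have $z=(0,1,\mathrm i)$ and $y=cz$. The relation $y=cz$ is preserved by~\eqref{e:moves}. So, up to permutations, the moves and their inverses realize all three mutations of $z_1^2+z_2^2+z_3^2=cz_1z_2z_3$. For $z=(p,\mathrm ix,-\mathrm iy)$ this is the equation in~\eqref{e:type}. By Lemma~\ref{l:descent}, a solution with $x,y$ coprime mutates to $(\pm1,\pm1,0)$ or $(\pm1,0,\pm1)$. Up to order and signs, it is therefore the vector $z$ of a triple obtained from $\mathcal T_c$ by Hurwitz moves.

The handle with $\epsilon=1$ in this triple has $u=\pm p\mu+q'\la$. An adjacent handle has $u'\cdot\la=\pm x$ and $u\cdot u'=\pm cy$, or the same with $x$ and $y$ exchanged. Since $x^2\equiv-y^2\bmod p$, both cases give $q'x\equiv\pm cy$, so $q'\equiv\pm q$. Attaching this handle first exhibits $B_{p,q}\subset\CP^2$.

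It remains to find the degree, and we may assume $p>2$. The cores of $U_0$ and $U_1$ avoid all the handles, and they cobound a standard annulus in each of the two copies of $S^1\times D^3$. These annuli form a closed surface $T$, which is a torus because the total gluing map fixes $\la$. Hurwitz moves do not affect $T$. For $\mathcal T_c$, the sphere generating $H_2(\CP^2)$ is the core of the first handle together with a disc meeting the core of $U_0$ algebraically $\pm c$ times. So $T$ is dual to $\pm ch$.

The torus $T$ meets $\del B_{p,q}$ transversely in the two cores of its genus one splitting, whose classes are $\pm v_1^*$ and $\pm v_n^*$. Thus $ch$ restricts to $\pm\theta$ or to $\pm(v_1^*+v_n^*)$. The class $v_1^*+v_n^*\equiv(2+pq)v_1^*$ is not killed by $p$, so it does not extend over $B_{p,q}$. By Lemma~\ref{l:canonical} the degree is $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pell}]
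Let $\varphi=\mathrm i(1+\sqrt2)$ and put
\[
C(n)=\varphi^n+\varphi^{-n}=\mathrm i^n\sQ_n,\qquad F(n)=\frac{\varphi^n-\varphi^{-n}}{\varphi-\varphi^{-1}}=\mathrm i^{n-1}\sP_n .
\]
For $\mathcal T'$ we have $z=(F(a),F(a+b),F(b))$ and $y=(C(a),C(a+b),C(b))$ with $(a,b)=(0,1)$. The moves~\eqref{e:moves} preserve this form and replace $(a,b)$ by $(a+b,b)$ and by $(a,a+b)$. With their inverses they reach every coprime pair. The cabled handle is always the one with even index, so it is in the middle when $a$ and $b$ are odd.

Cutting $D^3$ into three parallel slabs, as in~\cite[Lemma~4.1]{GO}, gives three disjoint copies of $S^1\times D^3$, each carrying one handle. The outer pieces are $B_{\sP_a,q}$ and $B_{\sP_b,q'}$, where $q$ and $q'$ are read off from $y_3$ and $y_1$ as in the previous proof. In the middle piece, thicken a solid torus around the companion curve to a copy of $S^1\times D^3$. The handle is attached along a $(2,1)$-curve on this solid torus with relative framing $-1$, so the union is $B_{2,1}$.

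The Markov triples containing $2$ are the triples $(2,\sP_a,\sP_{a+2})$ with $a$ odd. The last statement thus follows from~\cite{ES}.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:ac}}\label{s:main}

We need some facts on the correction terms $d$ of lens spaces. If a positive definite linear plumbing has lattice $\Gamma$, the correction term of a Spin$^c$ structure on its boundary is the minimum of $(\chi^2-\operatorname{rk}\Gamma)/4$ over the characteristic covectors $\chi$ inducing it~\cite[Corollary~1.5]{OS2}. Consequently:
\begin{itemize}
\item[$(*)$] each characteristic vector of $e^\perp$ determines correction terms for the summands of~\eqref{e:split}, and their sum is non-negative.
\end{itemize}
The recursion of~\cite[Proposition~4.8]{OS1} gives an affine labelling of the Spin$^c$ structures on $L(X,Q)$ by $\Z/X$ such that
\begin{equation}\label{e:diff}
d(j+Q)-d(j)=\frac{X-1-2j}{X}\qquad(0\leq j<X).
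\end{equation}
Let $\Sigma(Q,X)$ be twelve times the Dedekind sum. The mean of $d$ on $L(X,Q)$ is $-\Sigma(Q,X)/12$~\cite{JRW}. If $X/Q=[a_1,\dots,a_l]$ is a positive definite string and $Q^*$ is the determinant of $(a_1,\dots,a_{l-1})$, then
\begin{equation}\label{e:ded}
\Sigma(Q,X)=\sum(a_i-3)+\frac{Q+Q^*}X,\qquad\qquad\Sigma(Drb-1,Dr^2)=3-D-\frac2{Dr^2}
\end{equation}
for $\gcd(b,r)=1$. The first formula is classical, see~\cite{KM}. The second follows from it and the description of $T$-singularities in~\cite[Proposition~3.11]{KSB}.

\begin{lemma}\label{l:average}
Consider $L(Dr^2,Drb-1)$ with $\gcd(b,r)=1$, and let $t\in[0,1)$ be the fractional part of $(j+1)/Dr$. The level sets of $t$ are the orbits of the subgroup of order $r$.
\begin{enumerate}
\item The mean of $d$ on a level set is $D(t-\frac12)^2-\frac14$.
\item If $D=1$, the set $t=0$ consists of the structures extending over $B_{r,b}$, and $d$ vanishes on it.
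\item If $D=1$ and $r=\rho\sigma$ with $\rho,\sigma>1$, the restriction of $d$ to $\{\sigma t\in\Z\}$ is not invariant under the subgroup of order $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j<Dr$, averaging~\eqref{e:diff} shows that the means on the orbits of $j-1$ and $j$ differ by $(Dr-1-2j)/Dr^2$. This gives (1) up to an additive constant, which is fixed by the total mean and~\eqref{e:ded}. The structures extending over the ball form an orbit on which $d=0$, so (2) follows from (1).

For (3), let $\langle\cdot\rangle$ be the residue in $[0,r)$ and put $Q=rb-1$. For $j=r(i+1)-1$ and $0\leq k<\rho$, the residue of $j+kQ$ modulo $r^2$ is $r\langle i+kb\rangle+r-1-k$. Applying~\eqref{e:diff} $\rho$ times, invariance would imply that $\sum_{k<\rho}\langle i+kb\rangle$ is unchanged by $i\mapsto i+\sigma$, for all $i$. Then any $\sigma$ consecutive residues modulo $r$ contain exactly one of $0,b,\dots,(\rho-1)b$. This forces $\sigma\mid b$, a contradiction.
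\end{proof}

For the rest of the section assume that either $N=1$ and the degree is $c\in\{1,2\}$, or the embedding is almost complex and $c=3$. In case (B) of Proposition~\ref{p:dichotomy} we have $c\equiv\pm1\bmod p$, and $-1$ is a square modulo $p$ by~\eqref{e:alpha}. So either $c=1$, or $c=3$ and the ball is $B_{2,1}$. Both conclusions are as claimed. We therefore assume (A), which implies $p>2$, and use the notation of Lemma~\ref{l:middle}. Put
\begin{equation}\label{e:kappa}
\kappa=\Theta\cdot e=\frac{X+Y+cp\om}{p^2}.
\end{equation}

\begin{lemma}\label{l:kappa}
We have $c\geq2$, $\kappa=\pm1$ and $\kappa\om>0$.
\end{lemma}

\begin{proof}
Formula~\eqref{e:kappa} holds for each of the three intervals. If $\om>0$, all three pair positively with $\theta+ch$, whose square is $1+c^2$. Bessel's inequality then gives $0<\kappa<c$. If $\om<0$, the estimate $0<X+Y\leq1+\om^2<p|\om|$ gives $-c<\kappa<0$. Finally, when $c=3$ the number $\kappa=(\Theta+\sum V_i)\cdot e$ is odd.
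\end{proof}

The vector $\Theta'=\Theta-\kappa e$ lies in $e^\perp$. Its components with respect to~\eqref{e:split} are
\[
\theta_L=u_1^*-\kappa u_a^*,\qquad\theta_R=\kappa u_{a+1}^*-u_n^*,\qquad\theta_1,\ \dots,\ \theta_{N-1}.
\]
Since $\Theta^2=N+c^2$, we have $\theta_L^2+\theta_R^2=c^2$. Let $G_L,G_R,G_i$ be the discriminant groups of the summands.

\begin{lemma}\label{l:T}
We can write $X=D_Lr_L^2$ so that the plumbing $\Gamma_L$ has boundary $\kappa L(D_Lr_L^2,D_Lr_Lb-1)$ with $\gcd(b,r_L)=1$, and $\theta_L$ has order $r_L$ in $G_L$. The same holds for $\Gamma_R$. Moreover,
\[
p\mid qX+c\om\qquad\text{and}\qquad\kappa(D_L+D_R-6)=c^2-5 .
\]
\end{lemma}

\begin{proof}
Let $X/Q=[s_1,\dots,s_a-1]$, so that the boundary is $-L(X,Q)$. The recursion for the determinants gives $p^2Q=R_1X+Y$. By~\eqref{e:kappa},
\[
Q-\kappa=X-\nu,\qquad\text{where}\quad\nu=(qX+c\om)/p .
\]
In particular $\nu\in\Z$. By~\eqref{e:alpha} and Lemma~\ref{l:middle}, $X\equiv\alpha\om$ and $\alpha Y\equiv\om$ modulo $p^2$, while $p\mid q\alpha+c$. Therefore
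\[
\alpha(q^2X+2cq\om+c^2Y)\equiv\om(q\alpha+c)^2\equiv0\bmod p^2 .
\]
As $p^2\nu^2=X(q^2X+2cq\om+c^2Y)$, we get $X\mid\nu^2$. With $g=\gcd(X,Q-\kappa)$, the integers $r_L=X/g$ and $D_L=g^2/X$ have the required properties. Reversing the string gives the statement for $\Gamma_R$.

Let $I_L$ be the sum of $u^2-3$ over the vertices of $\Gamma_L$. Since $\theta_L^2=(Q+Q^*-2\kappa)/X$, the formulas~\eqref{e:ded} give $I_L+\theta_L^2=\kappa(D_L-3)$, and similarly for $\Gamma_R$. Now add, using $I_L+I_R=-5$.
\end{proof}

Note that $D_LD_R$ is a square, because $XY$ is. The two values of $\kappa$ are treated separately.

\begin{prop}\label{p:plus}
If $\kappa=1$, then $N=1$ and $(p,q)$ has type $c$. If moreover $c=3$, then $p$ is odd.
\end{prop}

\begin{proof}
Here $D_L+D_R=c^2+1$, so $\{D_L,D_R\}=\{1,c^2\}$, or else $c=3$ and the pair is $(2,8)$, $(8,2)$ or $(5,5)$. In these last cases $X=\delta x^2$ and $Y=\delta y^2$ with $\delta\in\{2,5\}$. Then~\eqref{e:kappa} gives $p=\delta z$ and $\delta z^2=x^2+y^2+3\delta zxy$, contradicting Lemma~\ref{l:descent}. After possibly reversing the string, we may thus write $D_L=c^2$, $D_R=1$, $X=x^2$ and $Y=y^2$, with $x=cr_L$.

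Let $\chi$ be characteristic in $e^\perp$, and average $(*)$ over the classes $\chi+2j\Theta'$, $j\in\Z$. By Lemmas~\ref{l:average} and~\ref{l:T},
\begin{equation}\label{e:avg}
\Big[c^2\big(t_L-\tfrac12\big)^2-\tfrac14\Big]+\Big[\big(t_R-\tfrac12\big)^2-\tfrac14\Big]+\sum_{i<N}\Big[\big(t_i-\tfrac12\big)^2-\tfrac14\Big]\geq0 .
\end{equation}
No bracket after the first is ever positive. The subgroup $H\cap G_L$ is isotropic in the cyclic group $G_L$, so its order is $x/\ell$ for some integer $\ell$. The image of $H$ in $G_L$ is its annihilator, of order $x\ell$. As $\chi$ varies, $t_L$ therefore runs through a coset of $\frac1{c\ell}\Z$, and the first bracket can be made at most $\frac1{4\ell^2}-\frac14$. Hence $\ell=1$.

It follows that the primitive closure of $\Gamma_L$ is unimodular, so it is an orthogonal summand of $e^\perp$. We can then keep the first bracket non-positive while varying the other parameters. The same argument now shows that $\Gamma_R$ and each $S_i$ with $i<N$ have unimodular primitive closure. But $S_i$ is primitive and has determinant $p_i^2>1$. So $N=1$ and $H\cong\Z/x\oplus\Z/y$. Since $H$ is cyclic, $x$ and $y$ are coprime. Equation~\eqref{e:kappa} and $p\mid qX+c\om$ give~\eqref{e:type}.

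Suppose that $c=3$ and $p$ is even, so that $x$ is odd. The vector $W$ of Lemma~\ref{l:spin} has all its coordinates equal to $\pm1$. Its component along $\Gamma_L$ lies in $\Gamma_L$, is characteristic and has square $\operatorname{rk}\Gamma_L$. So the unique spin structure on $L(9r_L^2,9r_Lb-1)$ has $d\leq0$. On the other hand, this lens space bounds the Milnor fibre of a $\Q$-Gorenstein smoothing, which is negative definite, with $b_2=8$, fundamental group $\Z/r_L$ and torsion canonical class~\cite{KSB,HP}. As $r_L$ is odd the Milnor fibre is spin, and~\cite[Theorem~9.6]{OS1} gives $d\geq2$. This is a contradiction.
\end{proof}

\begin{prop}\label{p:minus}
If $\kappa=-1$, then $c=3$ and $B_1\sqcup\dots\sqcup B_N$ embeds symplectically in $\CP^2$.
\end{prop}

\begin{proof}
Now $D_L+D_R=11-c^2$. No two positive integers with sum $7$ have a square product, so $c=3$ and $D_L=D_R=1$. Thus $X=x^2$, $Y=y^2$, and~\eqref{e:kappa} says that $(x,y,p)$ is a Markov triple. In particular, $x$, $y$ and $p$ are pairwise coprime. We have $Y\equiv(pq-1)X\bmod p^2$ and $p^2Q\equiv Y\bmod X$, and symmetrically for $\Gamma_R$. So the links of the three vertices of $\CP(x^2,y^2,p^2)$ are $\del B_{p,q}$ and the reversed boundaries $Z_x$, $Z_y$ of the plumbings $\Gamma_L$, $\Gamma_R$. It suffices to show that each $\del B_i$ with $i<N$ is $Z_x$ or $Z_y$.

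Let $\chi_0$ be the projection of $\Theta+\sum V_i$ to $e^\perp$. On the vertices $u$ of $\Gamma_R$ it takes the values $u^2-2$. On those of $\Gamma_L$ the vector $\chi_0-2(u_1+\dots+u_a)$ takes the values $2-u^2$. By adjunction and Lemma~\ref{l:canonical}, $\chi_0$ induces the canonical Spin$^c$ structure, up to conjugation, on each of $Z_x$, $Z_y$ and $\del B_i$. These structures extend over the rational balls, so $\chi_0$ has $t=0$ in every summand.

The cyclic group $H$ has order $\Pi'xy$, and $\Pi'\mid xy$. Since $\bigoplus_{i<N}S_i$ is primitive, $H$ maps onto each $G_i$ and meets $\bigoplus_{i<N}G_i$ trivially. Hence the part of $H$ at the primes dividing $x$ injects in $G_L$, and the part at the primes dividing $y$ injects in $G_R$.

Fix $i<N$ and write $p_i=p'p''$ with $p'\mid x$ and $p''\mid y$. By symmetry we may assume $p'>1$. Let $H'\subset H$ be the subgroup of order $p'xy$. Its images in $G_R$ and in $G_j$, $j\neq i$, have orders $y$ and $p_j$, so the corresponding correction terms vanish on $\chi_0+2H'$. By $(*)$,
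\[
d(\del B_i,\chi)\geq d(Z_x,\chi)\qquad\text{for all }\chi\in\chi_0+2H' .
\]
The images of $H'$ in $G_i$ and $G_L$ have orders $p'^2p''$ and $p'x$. So on each side we run uniformly over the structures with $p't\in\Z$. By Lemma~\ref{l:average}(1) the two sides have the same mean, and hence they are equal.

This common function on the cyclic group $H'$ factors through the quotients of orders $p'^2p''$ and $p'x$, and therefore through the quotient of order $p'^2$. Lemma~\ref{l:average}(3), applied with $\sigma=p'$ to both lens spaces, gives $p''=1$ and $x=p'$. Thus $p_i=x$, and $\del B_i$ and $Z_x$ have the same correction terms under an isomorphism of torsors. Such lens spaces are orientation-preserving diffeomorphic~\cite[Theorem~1.1]{Gr}, see also~\cite{DW}.
\end{proof}

Lemma~\ref{l:kappa} and Propositions~\ref{p:plus} and~\ref{p:minus} prove Theorem~\ref{t:ac}. With Proposition~\ref{p:exist} they also prove the equivalence in Theorem~\ref{t:main}. Finally, if a ball of type $c\in\{1,2\}$ embeds symplectically, then $p\mid9-c^2$ and $q^2\equiv-c^2\bmod p$. This leaves only $B_{2,1}$ and $B_{5,1}$.\qed

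\section{Proof of Theorem~\ref{t:family}}\label{s:family}

Let $s=s_{k,m}$. If $k=-1$ then $p=2$, and Part (2) holds because the $p_i$ are coprime. So let $k\geq0$.

For $m$ odd, Part (1) is~\cite[Theorem~1]{LP}. For $m$ even, $S$ is an even lattice of odd rank, so $p$ is even. If the ball embeds, the vector $W\neq0$ of Lemma~\ref{l:spin} pairs evenly with every vertex, hence $W=v_1+v_3+\dots+v_n$. This sum includes all $2k+2$ vertices of square $m+2$. So $W^2=n+1+(2k+2)m$, which contradicts the lemma.

For Part (2) we may now assume that $m$ is odd. Suppose that a smaller ball lies in the complement. Then case (A) holds for the pair. Private columns are carried by $M\cup P(s)$, so they persist when the smaller ball is glued back in. Thus (A) holds for $B(s_{k,m})$ alone, and we take $N=1$ from now on.

If $m=1$, Owens~\cite[Lemma~3.5]{Ow} lists all embeddings of $S$ in diagonal lattices. Only one of them involves exactly $n+1$ columns, and in it just two columns meet exactly two vertices. This contradicts (A).

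Let $m\geq3$. Two orthogonal vectors of square $2$ in $S$ have disjoint supports, since $S$ is primitive and contains no unit vector. So each maximal run of $2$'s has the form $f_1-f_2,\dots,f_{t-1}-f_t$ for a \emph{block} of $t$ columns, and different blocks are disjoint. There are $K=2k+2$ blocks $F_0,\dots,F_{K-1}$. The block $F_0$ has size $m+1$, the block $F_{k+1}$ has size $m+2$, and the others have size $m$. One column $g$ remains.

Write $F_j$ also for the sum of the columns in the block, and $f_j'$, $f_j''$ for its first and last column, with $f_K'=0$. The vertices of square $m+2$ are
\[
b_i=f''_{i-1}-f'_i+\sum_j\beta_{ij}F_j+\gamma_ig,\qquad i=1,\dots,K,
\]
where
\begin{equation}\label{e:budget}
\gamma_i^2+\sum_j|F_j|\beta_{ij}^2+2\beta_{i,i-1}-2\beta_{ii}=\begin{cases}m&(i<K),\\m+1&(i=K).\end{cases}
\end{equation}
Say that $b_i$ \emph{uses} $F_j$ if $\beta_{ij}\neq0$. Then $\beta_{ij}=\pm1$. If $F_j$ is adjacent to $b_i$, the sign must be such that $F_j$ contributes $|F_j|-2$ to~\eqref{e:budget}. Otherwise it contributes $|F_j|$.

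The column $e$ of Lemma~\ref{l:middle} lies in a block which no vertex uses. This is the only unused block. Indeed, each unused block contains a column with $\bar e=v_a^*-v_{a+1}^*$, and by~\eqref{e:XY} two such columns have the same ratio $X_e/Y_e$. But this ratio is non-decreasing in $a$, and increases strictly across each vertex of square greater than $2$.

\smallskip
\emph{The case $m\geq5$.} By~\eqref{e:budget}, each $b_i$ uses at most one block, and $|\gamma_i|\leq1$ if it uses one. Two vertices using the same block $F_j$ would have product at least $|F_j|-3>0$ in absolute value. Since there are $K$ vertices and only $K-1$ used blocks, some $b_i$ uses no block, and $|\gamma_i|\geq3$. Orthogonality to $b_i$ forces $\gamma_{i'}=0$ for all $i'\neq i$, and forces the blocks adjacent to $b_i$ to be unused. Hence $i=K$ and $F_{K-1}$ is unused. By~\eqref{e:budget}, a vertex $b_{i'}$ with $i'<K$ and $\gamma_{i'}=0$ cannot use $F_0$. So $F_0$ is unused too, a contradiction.

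\smallskip
\emph{The case $m=3$.} Put $A_j=\sum_i\beta_{ij}$, $A_K=0$, $\gamma=\sum_i\gamma_i$ and $l=k+1$. Then $V=f'_0+\sum A_jF_j+\gamma g$. Since $3\mid n$, the relation $V^2=n-1$ gives
\[
(A_0+1)^2+2A_l^2+\gamma^2\equiv2\bmod3 .
\]
By~\eqref{e:budget}, only $b_l$ and $b_{l+1}$ can use $F_l$, with coefficients $1$ and $-1$ respectively.

Suppose that $A_l\neq0$. Then $A_0\equiv-1$ and $\gamma\equiv0\bmod3$, so $V\cdot b_i\equiv A_{i-1}-A_i$ for $i\neq l,l+1$. We have $V\cdot b_i=3$ for $i<K$ and $V\cdot b_K=4$. Hence $A_j\equiv-1$ for $j<l$ and $A_j\equiv1$ for $l<j<K$. Every block is then used, a contradiction.

Suppose that $A_l=0$, so that $A_0\not\equiv-1$. If both $b_l$ and $b_{l+1}$ used $F_l$, their product would be $-3$. So $F_l$ is the unused block. The part of the string ending at $b_l$ has determinant $p$~\cite[\S3]{LP}. Hence $X$ is the difference of $p$ and the preceding determinant, and is prime to $p$. By Lemma~\ref{l:middle}, $X$ and $Y$ are coprime, so every column of $e^\perp$ is orthogonal to $\Gamma_L$ or to $\Gamma_R$. Thus $b_K$ does not use $F_0$. By~\eqref{e:budget} the only other vertex which can use $F_0$ is $b_1$, and that would give $A_0=-1$. So $F_0$ is a second unused block. This contradiction proves Theorem~\ref{t:family}.\qed

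\end{document}
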